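# The Hennessy–Milner theorem for arbitrary relational connectors: an exact criterion and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nora, Rot, Schröder and Wild proved a Hennessy–Milner theorem for simulations between coalgebras of different types. It assumes that the connector defining the simulations is Kantorovich and that both coalgebras are finitely branching. We replace both assumptions by one: the connector preserves directed meets. This condition is sufficient over every quantale and, for nondegenerate connectors and models with atoms, necessary. In the two-valued case we prove a dichotomy on countable models: either finitary modal logic characterises similarity, or similarity is analytic-hard and no countable ordinal bounds its approximation. We also answer two questions of those authors. Every connector between finitary functors is Kantorovich. Their proposed formula for composites holds under finiteness conditions and fails in general.

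## 1. Previous results

The Hennessy–Milner theorem [3] was extended to coalgebras by Pattinson [4] and Schröder [5]. The strongest relevant results known to me are these.

**Systems of different types.** Nora, Rot, Schröder and Wild [1, Theorem 6.3] show that similarity for a *Kantorovich* connector equals theory inclusion between *finitely branching* coalgebras. Their main open problem is whether every connector between finitary functors is Kantorovich [1, Remark 5.8]. They also ask whether their upper bound on composites is tight [1, Remark 5.6].

Guthmann and the same authors [2] recently proved a quantale-valued Hennessy–Milner theorem for connectors built from modalities. I have seen only excerpts of [2], so I do not compare its side conditions with mine. I claim no novelty for the quantale-valued setting, or for proving expressiveness without a density argument.

**Systems of one type.** Lax extensions are induced by finitary modalities if the functor is finitary [6, 7] or, over $[0,1]$, if the extension is finitarily separable [8]. They are always induced by a class of infinitary modalities [9]. General sufficient conditions for quantitative expressiveness appear in [8, 10, 11].

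**Lower bounds.** Sánchez Terraf [12] proved that ordinary bisimilarity of countable trees is $\mathbf\Sigma^1_1$-hard.

These expressiveness results give sufficient conditions. Here we determine exactly which connectors have a characteristic finitary logic. We also show that the hardness found in [12] occurs for *every* two-valued connector that has no such logic on countable models.

## 2. Definitions and main results

### Connectors

Let $(V,\otimes,k)$ be a commutative unital quantale, with residual given by $u\otimes v\le w\iff v\le u\multimap w$. The setting of [1] is $V=2$.

A *relation* is a map $r:X\times Y\to V$. Let $F,G$ be set functors. A *connector* $L:F\to G$ assigns to each relation $r$ a relation $Lr:FX\times GY\to V$, monotonically in $r$, such that
$$L(r\circ(f\times g))(a,b)=Lr(Ff(a),Gg(b))\qquad\text{(naturality).}$$

An element $a\in FX$ is *finitely supported* if it lies in the image of $FS\to FX$ for some finite $S\subseteq X$. The functor $F$ is *finitary* if all its elements are finitely supported.

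Call $L$ **continuous at $(a,b)$** if
$$L\Big(\bigwedge_j r_j\Big)(a,b)=\bigwedge_j Lr_j(a,b)$$
for every nonempty downward directed family $(r_j)$. Call $L$ *continuous* if this holds at all pairs.

Call $L$ *nondegenerate* if there are $a_0\in F1$ and $b_0\in G1$ with $u\le Lu(a_0,b_0)$ for all $u\in V$, where $u$ is read as a relation on $1\times1$. For $V=2$ this excludes only the empty connector. Indeed, if $a\mathrel{Lr}b$, then the images of $a,b$ in $F1,G1$ will do, by monotonicity and naturality.

### Modalities

An $n$-ary *modality* for $F$, with $n<\omega$, is a family of monotone maps $\lambda:(V^X)^n\to V^{FX}$ satisfying $\lambda(\vec p\circ f)=\lambda(\vec p)\circ Ff$. A *signature* $\Lambda$ is a set of pairs $(\lambda,\mu)$ of modalities of equal arity, for $F$ and $G$ respectively.

For $\vec p\in(V^X)^n$ and $\vec q\in(V^Y)^n$ put
$$(\vec p\Rightarrow\vec q)(x,y)=\bigwedge_{i=1}^n \big(p_i(x)\multimap q_i(y)\big).$$
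Relations of this form have *rank at most $n$*. For $V=2$ they are exactly the complements of unions of $n$ rectangles. Define
$$L_\Lambda r(a,b)=\bigwedge\{\lambda(\vec p)(a)\multimap\mu(\vec q)(b)\ :\ (\lambda,\mu)\in\Lambda,\ r\le(\vec p\Rightarrow\vec q)\}.\tag{1}$$
Write $r[p](y)=\bigvee_x p(x)\otimes r(x,y)$. Then $r\le(\vec p\Rightarrow\vec q)$ iff $r[\vec p]\le\vec q$ componentwise. So it suffices to take $\vec q=r[\vec p]$ in (1), which gives the definition in [1].

The assignment $L_\Lambda$ is a connector. Monotonicity is clear. For naturality, let $r'=r\circ(f\times g)$. One inequality holds because $r\le(\vec p\Rightarrow\vec q)$ implies $r'\le(\vec p\circ f\Rightarrow\vec q\circ g)$. For the other, given $p'$ put $p(x)=\bigvee_{f(x')=x}p'(x')$; then $p'\le p\circ f$ and $r[p]\circ g=r'[p']$.

Connectors of the form $L_\Lambda$ are called *Kantorovich*. A pair $(\lambda,\mu)$ is *sound* for $L$ if $L\le L_{\{(\lambda,\mu)\}}$. By the Yoneda lemma the sound pairs form a set $\Lambda_L$. Put $\widehat L=L_{\Lambda_L}$. This is the least Kantorovich connector above $L$, so $L$ is Kantorovich iff $L=\widehat L$.

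### Models and logic

An *$F$-model* over a set $P$ of atoms is a coalgebra $\gamma:C\to FC$ with a predicate $\pi_C\in V^C$ for each $\pi\in P$. It is *finitely branching* if every $\gamma x$ is finitely supported. Taking $P=\emptyset$ gives plain coalgebras.

Given also a $G$-model $(D,\delta)$ over $P$, *similarity* $s$ is the greatest fixed point of
$$\Phi(r)(x,y)=\bigwedge_{\pi\in P}\big(\pi_C(x)\multimap\pi_D(y)\big)\ \wedge\ Lr(\gamma x,\delta y).$$
Its approximants are $s_0=\top$ and $s_{\alpha+1}=\Phi(s_\alpha)$, with meets at limits. For $Q\subseteq P$, let $s^Q$ be similarity computed with only the atoms in $Q$.

The logic $\mathcal L(\Lambda)$ has formulas
$$\varphi::=\pi\mid\bot\mid\top\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid u\otimes\varphi\mid u\multimap\varphi\mid\langle\lambda,\mu\rangle(\vec\varphi)\qquad(u\in V,\ (\lambda,\mu)\in\Lambda).$$
Propositional operations are evaluated pointwise. A modal formula evaluates to $\lambda(\vec\varphi_C)\circ\gamma$ in $C$ and to $\mu(\vec\varphi_D)\circ\delta$ in $D$. Put
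$$d(x,y)=\bigwedge_\varphi\big(\varphi_C(x)\multimap\varphi_D(y)\big).$$
The logic *characterises* similarity if $d=s$. For $V=2$ the operations involving $u$ are redundant, and $d$ is theory inclusion in the logic of [1].

### Results

**Theorem 1 (exact Hennessy–Milner theorem).** Let $V$, $F$, $G$ and $L:F\to G$ be arbitrary.

**(a)** Suppose $L$ is continuous at $(\gamma x,\delta y)$ for all states $x,y$ of two given models. Then $\mathcal L(\Lambda_L)$ characterises similarity between them. So does $\mathcal L(\Lambda)$ whenever $L_\Lambda=L$.

**(b)** If $L$ is nondegenerate, the following are equivalent.

1. $L$ is continuous.
2. Some $\mathcal L(\Lambda)$ characterises similarity on all models, over all sets of atoms.
3. On all models, $s=\bigwedge\{s^Q: Q\subseteq P\text{ finite}\}$.

In that case the signatures that work in (2) are exactly those with $L_\Lambda=L$.

Condition (3) holds as soon as similarity is characterised by any logic in which each formula uses finitely many atoms. So adding fixed points or quantifiers cannot enlarge the class of connectors covered.

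**Theorem 2 (representation).** For every connector $L:F\to G$,
$$\widehat Lr=\bigwedge\{Lt\ :\ t\ge r,\ t\text{ of finite rank}\}.\tag{2}$$
The connector $L$ is Kantorovich if $F$ is finitary, or if $V=2$ and $G$ is finitary, or if $L$ is continuous.

This answers the main open problem of [1], and needs only one of the two functors to be finitary.

**Theorem 3 (dichotomy).** Let $V=2$. For every connector $L:F\to G$ exactly one of the following holds.

**(I)** $L$ is continuous at all pairs in $FX\times GY$ with $X,Y$ countable. On countable models, $\mathcal L(\Lambda_L)$ characterises similarity and $s=s_\omega$. For fixed countable coalgebras and states, the valuations making the states similar form a closed set in the product topology.

**(II)** There are a countable $F$-coalgebra $C$, a countable $G$-model $D$ over *one* atom, and states $x_0\in C$, $y_0\in D$ with the following properties, as the interpretation $A\subseteq C$ of the atom varies.

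- The set of $A$ for which $(x_0,y_0)\in s$ is $\mathbf\Sigma^1_1$-hard, hence not Borel.
- For every $\alpha<\omega_1$ there is $A$ with $(x_0,y_0)\in s_\alpha\setminus s$.
- No $\mathcal L(\Lambda)$ characterises similarity on these models.

Section 7 shows that the finitarity hypothesis in Theorem 2 is essentially optimal (Theorem 8) and settles the question on composites (Theorem 9).

**Scope.** The negative statements need atoms. For example, all atom-free transition systems without deadlocks are bisimilar, although their connector is not continuous. Theorem 3 is two-valued only. Non-monotone modalities and functors on metric spaces, treated in [10], are outside our setting.

## 3. Proof of Theorem 2

The following construction is a two-sided version of the Moss liftings of [6, 7, 9].

**Lemma 4.** For $\vec p\in(V^X)^n$ and $a\in FX$ there is a sound $n$-ary pair $(\lambda,\mu)$ such that $k\le\lambda(\vec p)(a)$ and
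$$\mu(\vec q)(b)=L(\vec p\Rightarrow\vec q)(a,b)$$
for all sets $Y$, all $\vec q\in(V^Y)^n$ and all $b\in GY$.

*Proof.* Take the displayed equation as the definition of $\mu$. For $\vec p\,'\in(V^{X'})^n$ and $a'\in FX'$ put
$$\lambda(\vec p\,')(a')=\bigwedge_{Y,\vec q,b}\Big(L(\vec p\,'\Rightarrow\vec q)(a',b)\multimap\mu(\vec q)(b)\Big).$$
This is the meet of a subset of $V$, so it exists.

The relation $\vec p\,'\Rightarrow\vec q$ is antitone in $\vec p\,'$ and monotone in $\vec q$. Hence $\lambda$ and $\mu$ are monotone. They are natural because $L$ is natural and
$$(\vec p\,'\circ f\Rightarrow\vec q\circ g)=(\vec p\,'\Rightarrow\vec q)\circ(f\times g).$$
If $r\le(\vec p\,'\Rightarrow\vec q)$, then $Lr(a',b)\otimes\lambda(\vec p\,')(a')\le\mu(\vec q)(b)$ by the definition of $\lambda$. So the pair is sound. Finally, every term in the meet defining $\lambda(\vec p)(a)$ has the form $u\multimap u\ge k$. ∎

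We now prove (2). Let $t=(\vec p\Rightarrow\vec q)\ge r$. Every sound pair of the corresponding arity satisfies
$$Lt(a,b)\le\lambda(\vec p)(a)\multimap\mu(\vec q)(b).$$
This gives "$\ge$" in (2). The pair from Lemma 4 satisfies
$$\lambda(\vec p)(a)\multimap\mu(\vec q)(b)\le k\multimap Lt(a,b)=Lt(a,b).$$
This gives "$\le$".

The rest of Theorem 2 follows from a pointwise statement.

**Lemma 5.** We have $\widehat Lr(a,b)=Lr(a,b)$ for all $r$ in each of these cases:

1. $a$ is finitely supported;
2. $V=2$ and $b$ is finitely supported;
3. $L$ is continuous at $(a,b)$.

*Proof.* Let $k_x\in V^X$ have value $k$ at $x$ and $\bot$ elsewhere. For finite $S\subseteq X$, the relation
$$r_S=\bigwedge_{x\in S}\big(k_x\Rightarrow r(x,-)\big)$$
has finite rank. It equals $r$ on $S\times Y$ and $\top$ elsewhere. By (2),
$$Lr(a,b)\le\widehat Lr(a,b)\le Lr_S(a,b).$$

In case 1, choose $S$ supporting $a$. Naturality gives $Lr_S(a,b)=Lr(a,b)$. Case 2 is symmetric, since for $V=2$ finite rank is invariant under converse. In case 3, use that the $r_S$ form a directed family with meet $r$. ∎

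## 4. Proof of Theorem 1

We use the following observation twice.

> **(∗)** For fixed states $x,y$ and $w\in V$, the formulas $\varphi$ with $\varphi_C(x)\otimes w\le\varphi_D(y)$ include $\bot,\top$ and are closed under the propositional operations.

For $u\multimap\varphi$ this follows from $u\otimes(u\multimap\varphi_C(x))\le\varphi_C(x)$. The other cases follow from monotonicity and distributivity of $\otimes$.

### Part (a)

For either choice of $\Lambda$ we have $L_\Lambda r(\gamma x,\delta y)=Lr(\gamma x,\delta y)$ for all $r,x,y$. For $\Lambda_L$ this is Lemma 5.

*Proof of $s\le d$.* We show $s\le(\varphi_C\Rightarrow\varphi_D)$ by induction on $\varphi$. Atoms are covered by $s=\Phi(s)$, and propositional operations by (∗). For a modal formula, the induction hypothesis gives $s\le(\vec\varphi_C\Rightarrow\vec\varphi_D)$. By (1),
$$s(x,y)\le L_\Lambda s(\gamma x,\delta y)\le\lambda(\vec\varphi_C)(\gamma x)\multimap\mu(\vec\varphi_D)(\delta y).$$

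*Proof of $d\le s$.* It suffices to show $d\le\Phi(d)$. The inequality for the atoms is immediate.

Let $S$ be a finite set of pairs $(x,\varphi)$, with $x\in C$ and $\varphi$ a formula. Define formulas $\chi^x$ and a relation $d_S$ by
$$\chi^x=\bigwedge_{\varphi:\,(x,\varphi)\in S}\big(\varphi_C(x)\multimap\varphi\big),\qquad d_S(x,y)=\chi^x_D(y).$$
Then $k\le\chi^x_C(x)$. As $S$ varies, the $d_S$ form a directed family with meet $d$.

Fix $S$. All but finitely many $\chi^x$ are the empty conjunction $\top$, so $\Xi=\{\chi^x:x\in C\}$ is finite. Hence, for every $p\in V^C$,
$$\psi^p=\bigvee_{\chi\in\Xi}\Big(\bigvee_{x:\,\chi^x=\chi}p(x)\Big)\otimes\chi$$
is a finite formula; the inner joins are constants in $V$. It satisfies $\psi^p_C\ge p$ and $\psi^p_D=d_S[p]$. The formula $\langle\lambda,\mu\rangle(\psi^{p_1},\dots,\psi^{p_n})$ therefore shows that
$$d(x,y)\le\lambda(\vec p)(\gamma x)\multimap\mu(d_S[\vec p])(\delta y).$$

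Taking the meet over $(\lambda,\mu)$ and $\vec p$ gives $d(x,y)\le Ld_S(\gamma x,\delta y)$. Taking the meet over $S$ and using continuity gives $d(x,y)\le Ld(\gamma x,\delta y)$. ∎

### Part (b)

Part (a) gives (1)⇒(2). Since each formula uses finitely many atoms, (2)⇒(3).

*Proof of (3)⇒(1).* Let $a\in FX$ and $b\in GY$, and let $(r_j)$ be directed with meet $r$. Let $a_0,b_0$ witness nondegeneracy. We build two *test models*, on $C=X+\{x_0\}$ and $D=Y+\{y_0\}$.

Let $\gamma x_0$ be the image of $a$ under the inclusion $X\to C$. For $x\in X$, let $\gamma x$ be the image of $a_0$ under the map $1\to C$ that picks $x$. Define $\delta$ likewise from $b$ and $b_0$. Take as atoms
$$P=\{(p,q)\in V^X\times V^Y\ :\ r_j\le(p\Rightarrow q)\text{ for some }j\}.$$
Interpret $(p,q)$ as $p$ on $X$, as $q$ on $Y$, and as $\bot$ at $x_0$ and $y_0$.

For $Q\subseteq P$ put $t_Q=\bigwedge_{(p,q)\in Q}(p\Rightarrow q)$. We claim that
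$$s^Q|_{X\times Y}=t_Q,\qquad s^Q(x_0,y_0)=Lt_Q(a,b).\tag{3}$$
The atoms force $s^Q\le t_Q$ on $X\times Y$. Conversely, extend $t_Q$ by $\bot$ to a relation $t$ on $C\times D$. For $(x,y)\in X\times Y$ and $u=t(x,y)$, naturality gives
$$Lt(\gamma x,\delta y)=Lu(a_0,b_0)\ge u.$$
So $t$ is a post-fixed point, and $t\le s^Q$. The second equation in (3) is now the fixed-point equation at $(x_0,y_0)$, by naturality.

We have $t_P=r$, because $P$ contains all pairs $(k_x,r_j(x,-))$. For finite $Q$, directedness gives $t_Q\ge r_j$ for some $j$. Condition (3) of the theorem thus yields
$$Lr(a,b)=\bigwedge_{Q\text{ finite}}Lt_Q(a,b)\ge\bigwedge_jLr_j(a,b).$$
The reverse inequality is monotonicity.

*The signatures that work.* By (a), every $\Lambda$ with $L_\Lambda=L$ works. Conversely, suppose $d=s$ on the test models for the one-element family $\{r\}$. Then $d=r$ on $X\times Y$, and $d(x_0,y_0)=Lr(a,b)$.

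Formulas consisting of one modality applied to atoms show that $d(x_0,y_0)\le L_\Lambda r(a,b)$.

For the reverse inequality put $w=L_\Lambda r(a,b)$. Since $d=r$ on $X\times Y$, every tuple of formulas satisfies $r\le(\vec\varphi_C|_X\Rightarrow\vec\varphi_D|_Y)$. By (1) and naturality, every modal formula $\varphi$ satisfies $\varphi_C(x_0)\otimes w\le\varphi_D(y_0)$. So do the atoms, and by (∗) so do all formulas. Hence $w\le d(x_0,y_0)$, and $L_\Lambda r(a,b)=Lr(a,b)$. ∎

## 5. Proof of Theorem 3

The two alternatives exclude each other, since closed sets are Borel.

### The continuous case

Suppose $L$ is continuous at all pairs over countable sets. Theorem 1(a) gives the logical characterisation. Continuity gives $\Phi(s_\omega)=s_\omega$, so $s=s_\omega$.

Each set $\{t\subseteq C\times D:\gamma x\mathrel{Lt}\delta y\}$ is closed in $2^{C\times D}$. Indeed, $t$ is the directed intersection of its cofinite supersets. So if $t$ lies outside the set, some cofinite $t'\supseteq t$ does too. The subsets of $t'$ then form a neighbourhood of $t$ outside the set.

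Consequently, the pairs (valuation, $t$) with $t\subseteq\Phi(t)$ and $(x,y)\in t$ form a closed subset of a compact Hausdorff space. Its projection to the valuations is closed. This proves (I).

### The discontinuous case

Suppose $L$ is not continuous at $(a,b)\in FX\times GY$, with $X,Y$ countable. Put $\Omega=X\times Y$ and
$$M=\{t\subseteq\Omega: a\mathrel{Lt}b\}.$$
The family $M$ is upward closed and contains a directed subfamily whose intersection $r$ is not in $M$. Every cofinite superset of $r$ contains a member of that subfamily, and so lies in $M$. In particular $E=\Omega\setminus r$ is infinite. Identify $E$ with $\mathbb N$. Then:

- **(M1)** Every member of $M$ meets $E$.
- **(M2)** For every $n$, the set $r\cup\{m\in E:m\ge n\}$ belongs to $M$.

**The coalgebras.** Let $C=X^*$ and $D=Y^*$, with the empty words as $x_0,y_0$, and put
$$\gamma(u)=F(x\mapsto ux)(a),\qquad\delta(u)=G(y\mapsto uy)(b).$$
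Regard a word $w\in\Omega^*$ as a pair $(w^X,w^Y)\in C\times D$ of words of equal length. Thus the empty word $\varepsilon$ is $(x_0,y_0)$. Say that $w$ *violates the atom* if the atom holds at $w^X$ and fails at $w^Y$. By naturality,
$$w\in\Phi(t)\iff w\text{ does not violate the atom and }\{z\in\Omega:wz\in t\}\in M.\tag{4}$$

**The valuations.** For $U\subseteq E^*$, let $U^\uparrow$ consist of the words in $E^*$ that dominate, letter by letter, some word of $U$ of the same length. If $T\subseteq E^*$ is a tree, that is, a prefix-closed set, then so is $T^\uparrow$.

We want to forbid the words of $E^*\setminus T^\uparrow$. One atom can forbid only one rectangle at each depth, so we assign each word its own depth. Fix an injection $\ell:E^*\to\mathbb N$ with $\ell(v)\ge|v|$.

In $D$, let the atom *fail* exactly on
$$\{u\in Y^*:\text{for some }v\in E^*,\ |u|=\ell(v)\text{ and }v^Y\text{ is a prefix of }u\}.$$
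This does not depend on $T$. In $C$, let the atom *hold* exactly on
$$A_T=\{u\in X^*:\text{for some }v\in E^*\setminus T^\uparrow,\ |u|=\ell(v)\text{ and }v^X\text{ is a prefix of }u\}.$$
Since $\ell$ is injective,
$$w\text{ violates the atom}\iff w\text{ has a prefix }v\in E^*\setminus T^\uparrow\text{ with }|w|=\ell(v).\tag{5}$$
Whether a given $u$ lies in $A_T$ depends on the membership in $T$ of finitely many words. So $T\mapsto A_T$ is continuous.

**Claim 1.** *If $\varepsilon\in s$, then $T$ has an infinite branch.*

By (4) and (M1), each word in $s$ extends by a letter of $E$ to a word in $s$. So there is $\xi\in E^\omega$ all of whose finite prefixes lie in $s$. If a prefix $v$ of $\xi$ were outside $T^\uparrow$, the prefix of length $\ell(v)$ would violate the atom, by (5). So all prefixes of $\xi$ lie in $T^\uparrow$.

The nodes of $T$ dominated by a prefix of $\xi$ therefore form a finitely branching tree with nodes of every length. König's lemma gives an infinite branch.

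Now put $T_0=T$ and $T_{\alpha+1}=\{v\in T: vn\in T_\alpha\text{ for some }n\}$, with intersections at limits.

**Claim 2.** *$T_\alpha^\uparrow\subseteq s_\alpha$ for every ordinal $\alpha$.*

Let
$$Z=\{vzw: v\in T^\uparrow,\ z\in r,\ w\in\Omega^*\}.$$
Any prefix of such a word $vzw$ that lies in $E^*$ is a prefix of $v$, and so lies in $T^\uparrow$. By (5), no word in $Z$ violates the atom. Also $Z$ is closed under extension, and $\Omega\in M$. By (4), $Z\subseteq\Phi(Z)$, hence $Z\subseteq s$.

We now use induction on $\alpha$. The zero and limit cases are immediate. Let $v$ dominate $v'\in T_{\alpha+1}$, and choose $n$ with $v'n\in T_\alpha$. Then:

- $vm\in T_\alpha^\uparrow\subseteq s_\alpha$ for every $m\in E$ with $m\ge n$;
- $vz\in Z\subseteq s_\alpha$ for every $z\in r$;
- $v$ does not violate the atom, since $v\in T^\uparrow$.

By (M2) and (4), $v\in s_{\alpha+1}$. This proves Claim 2.

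**Hardness and ordinals.** If $T$ has an infinite branch, then $\varepsilon\in T_\alpha$ for all $\alpha$, so $\varepsilon\in s$. Together with Claim 1,
$$\varepsilon\in s\text{ under }A_T\iff T\text{ has an infinite branch}.$$
The set of trees on $\mathbb N$ with an infinite branch is $\mathbf\Sigma^1_1$-complete [13, §27.A]. This gives the first assertion of (II).

For each $\alpha<\omega_1$ there is a well-founded tree on $\mathbb N$ whose root has rank at least $\alpha$, that is, with $\varepsilon\in T_\alpha$. The two claims give $\varepsilon\in s_\alpha\setminus s$. This is the second assertion.

**Failure of every signature.** Take a well-founded $T$ with nodes of every length. Obtain $T^{(n)}$ from $T$ by adding all extensions of its nodes of length $n$. Then $T^{(n)}$ has an infinite branch. Since $\ell(v)\ge|v|$, the sets $A_T$ and $A_{T^{(n)}}$ agree on words of length at most $n$.

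By induction and naturality of modalities, the truth at $u\in C$ of a formula of modal depth $n$ depends only on the atom at words of length at most $|u|+n$.

Suppose $\mathcal L(\Lambda)$ characterised similarity on these models. A formula true at $x_0$ under $A_T$ is true there under some $A_{T^{(n)}}$, and hence true at $y_0$. So $(x_0,y_0)\in s$ under $A_T$, contradicting Claim 1. ∎

## 6. Consequences

### Finite branching

Call $L$ *nonexpansive* if $u\otimes Lr\le L(u\otimes r)$ for all $u,r$.

**Corollary 6.**

**(a)** If $V$ is finite, then for *every* connector $L$, the logic $\mathcal L(\Lambda_L)$ characterises similarity on finitely branching models.

**(b)** Suppose $k=\top$. Every nonexpansive connector has a characteristic logic $\mathcal L(\Lambda)$ on finitely branching models if and only if
$$\bigvee_{u\in U}\Big(u\multimap\bigwedge U\Big)=\top\quad\text{for every nonempty downward directed }U\subseteq V.\tag{6}$$

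*Proof.* By naturality, continuity at finitely supported pairs reduces to the case of finite $X,Y$. If $V$ is finite, a directed family of relations then has a least member. So (a) follows from Theorem 1(a).

For (b), assume (6). Let $(r_j)$ be a directed family on finite sets with meet $r$, and put
$$w_j=\bigotimes_{x,y}\big(r_j(x,y)\multimap r(x,y)\big).$$
Since $k=\top$, we have $w_j\otimes r_j\le r$. By (6), directedness and distributivity, $\bigvee_jw_j=\top$. Moreover
$$w_j\otimes\bigwedge_iLr_i\le L(w_j\otimes r_j)\le Lr.$$
Taking the join over $j$ gives continuity, and Theorem 1(a) applies.

Conversely, given $U$, put $h(v)=\bigvee_{u\in U}(u\multimap v)$. Then $Lr=h\circ r$ is a nonexpansive connector $\mathrm{Id}\to\mathrm{Id}$. It is nondegenerate because $v\le h(v)$, and all its models are finitely branching. Theorem 1(b) gives $h(\bigwedge U)=\bigwedge_{u\in U}h(u)=\top$, which is (6). ∎

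On $[0,1]$, condition (6) holds for the Łukasiewicz tensor. It fails for product and minimum, as $U=(0,1]$ shows.

### Infinite branching

The next criterion is easy to check. Related continuity hypotheses on modalities occur in [10].

**Proposition 7.** Let $V$ be $2$, or $[0,1]$ with a continuous t-norm. Suppose that for each $(\lambda,\mu)\in\Lambda$, the map $\lambda(-)(a)$ preserves directed joins and $\mu(-)(b)$ preserves directed meets. Then $L_\Lambda$ is continuous at $(a,b)$.

*Proof.* Every $\vec p$ is the directed join of its restrictions to finite sets, extended by $\bot$. The map $u\mapsto u\multimap v$ turns joins into meets. So $L_\Lambda r(a,b)$ is the meet of the terms $\lambda(\vec p)(a)\multimap\mu(r[\vec p])(b)$ in which $\vec p$ is $\bot$ outside a finite set. For such $\vec p$, the map $r\mapsto r[\vec p]$ preserves directed meets, by the choice of $V$. So do $\mu(-)(b)$ and $u\multimap(-)$. ∎

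**Example: probabilistic abstraction.** Consider the connector of [1, Example 5.3(4)]. It pairs "some $l$-successor lies in $A$" with "the probability of an $l$-step into $A$ is at least $\epsilon$". By Proposition 7 and Theorem 1, its logic characterises similarity between *all* labelled transition systems and *all* discrete probabilistic ones. In [1] both must be finitely branching.

Now replace "at least $\epsilon$" by "more than $\epsilon$", where $0<\epsilon<1$. Take a single $l$-successor $*$ on the left. On the right, take a distribution on $\{l\}\times\mathbb N$ with full support and mass $\epsilon$ at $(l,0)$. The relations $\{*\}\times(\{0\}\cup[n,\infty))$ violate continuity. By Theorem 3, similarity becomes $\mathbf\Sigma^1_1$-hard.

**Example: input/output conformance.** The ioco connector of [1] is defined by a conjunction of conditions, each involving at most one entry of $r$. It is therefore continuous. Its logic characterises conformance over arbitrary alphabets, with no branching restriction.

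## 7. Limits of representation, and composites

Throughout this section $V=2$.

**Theorem 8.** The following are equivalent.

1. For all functors $F,G$ preserving inverse images, every connector $F\to G$ is Kantorovich if and only if $F$ or $G$ is finitary.
2. There is no measurable cardinal.

*Proof.* We use the classical fact that (2) holds iff every countably complete ultrafilter is principal.

Let $F,G$ preserve inverse images. For $a\in FX$, let $\mathcal N(a)$ consist of the $A\subseteq X$ such that $a$ lies in the image of $FA\to FX$ (compare [14]). Preservation of inverse images gives
$$A\in\mathcal N(Ff(a))\iff f^{-1}[A]\in\mathcal N(a),$$
and shows that $\mathcal N(a)$ is a filter, possibly improper.

Define $a\mathrel{Jr}b$ to mean that there are finitely many rectangles $A_i\times B_i\subseteq r$ with
$$\bigcup_iA_i\in\mathcal N(a)\quad\text{and}\quad Y\setminus B_i\notin\mathcal N(b)\text{ for all }i.$$
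This is a connector. Monotonicity is clear, and the two directions of naturality follow by taking preimages and images of the rectangles.

*Claim: if some $a\in F\mathbb N$ and some $b\in G\mathbb N$ are not finitely supported, then $J$ is not Kantorovich.*

Let $r$ be the order $\le$ on $\mathbb N$. A witness for $a\mathrel{Jr}b$ would have some $A_i$ infinite, forcing $B_i=\emptyset$. This is impossible, since $\mathbb N\in\mathcal N(b)$.

On the other hand, a nonempty rectangle disjoint from $r$ has finite second factor. So every finite-rank $t\supseteq r$ contains some $\mathbb N\times[n,\infty)$, and this rectangle witnesses $a\mathrel{Jt}b$. By Theorem 2, $\widehat J\ne J$. This proves the claim.

(2)⇒(1). The "if" direction of (1) is Theorem 2. For "only if", let $a\in FX$ not be finitely supported. Then $\mathcal N(a)$ contains no finite set, so it extends to a nonprincipal ultrafilter. This ultrafilter is not countably complete, so there is $f:X\to\mathbb N$ with no fibre in it. Hence $Ff(a)$ is not finitely supported. The same argument applies to $G$. So if neither functor is finitary, the claim applies.

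(1)⇒(2). Suppose a measurable cardinal exists. Let $FX$ be the set of countably complete ultrafilters on $X$, and $GY$ the set of countable subsets of $Y$. Both functors preserve inverse images, and neither is finitary.

Given $a\in FX$, $b\in GY$ and $r$, countable completeness yields $A\in a$ and $B\subseteq b$ with $r\cap(A\times b)=A\times B$. Let $t$ be the complement of $A\times(b\setminus B)$. Then $t$ has finite rank, contains $r$, and agrees with $r$ on $A\times b$. By naturality, $Lt(a,b)=Lr(a,b)$ for every connector $L$. So every connector $F\to G$ is Kantorovich, contrary to (1). ∎

We recall composition from [1]. For $K:F\to G$ and $L:G\to H$, we have $a\mathrel{(L\cdot K)r}c$ iff $a\mathrel{Kt_1}b\mathrel{Lt_2}c$ for some $b$ and some relations with $t_2\cdot t_1\subseteq r$. This defines a connector $F\to H$.

Let $\Lambda$ and $\Theta$ be signatures for $(F,G)$ and $(G,H)$. Let $\Lambda^{\rm pos}$ be the closure of $\Lambda$ under componentwise positive Boolean combinations, both of arguments and of results, with unused arguments allowed. Put
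$$\Gamma=\{(\lambda,\nu):(\lambda,\mu)\in\Lambda^{\rm pos}\text{ and }(\mu',\nu)\in\Theta^{\rm pos}\text{ for some }\mu\le\mu'\}.$$
Remark 5.6 of [1] proves $L_\Theta\cdot L_\Lambda\le L_\Gamma$ and asks whether equality always holds.

**Theorem 9.** Put $K=L_\Theta\cdot L_\Lambda$.

**(a)** Suppose that $G$ preserves finite sets, or that $\Lambda$ and $\Theta$ are finite. Then $L_\Gamma=\widehat K$. If in addition $F$ or $H$ is finitary, then $L_\Gamma=K$.

**(b)** In general $K$ need not be Kantorovich, even if $\Lambda$ and $\Theta$ each consist of one unary pair. Equality can also fail when all three functors are finitary.

*Proof.* (a) Since $K\le L_\Gamma$, we have $\widehat K\le L_\Gamma$. By formula (2), it remains to prove $L_\Gamma r\subseteq Kr$ for $r$ of finite rank. Such a relation is the preimage of a relation between finite sets. By naturality we may therefore assume $r\subseteq X\times Z$ with $X,Z$ finite.

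Suppose $(a,c)\notin Kr$. Let $Y=\mathcal PX$ and factor $r=t_2\cdot t_1$, where
$$t_1=\{(x,y):x\in y\},\qquad t_2=\{(y,z):y\times\{z\}\subseteq r\}.$$
For $A\subseteq X$ and $B\subseteq Z$, define lattice terms in variables $(\xi_x)_{x\in X}$:
$$\sigma_A=\bigvee_{x\in A}\xi_x,\qquad\tau_B=\bigwedge_{z\notin B}\ \bigvee_{x:\,(x,z)\notin r}\xi_x.$$
Put $v_x=\{y\in Y:x\in y\}$. Then $\sigma_A(\vec v)=t_1[A]$, and $\tau_B(\vec v)$ is the largest subset of $Y$ whose $t_2$-image lies in $B$.

Each $b\in GY$ fails either $a\mathrel{L_\Lambda t_1}b$ or $b\mathrel{L_\Theta t_2}c$. So it has a witness of one of two kinds:

- $(\lambda,\mu)\in\Lambda$ and $\vec A$, with $a\in\lambda(\vec A)$ and $b\notin\mu(\sigma_{\vec A}(\vec v))$;
- $(\mu',\nu)\in\Theta$ and $\vec B$, with $c\notin\nu(\vec B)$ and $b\in\mu'(\tau_{\vec B}(\vec v))$.

Under either hypothesis, finitely many witnesses cover all $b$. Index those of the first kind by $i$ and those of the second by $j$. Then
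$$\bigwedge_i\mu_i(\sigma_{\vec A_i})\le\bigvee_j\mu'_j(\tau_{\vec B_j})$$
holds at the argument $\vec v$. Every $X$-indexed family of subsets of any set is the preimage of $\vec v$ under a map into $Y$. By naturality, the inequality holds at all arguments. Hence
$$(\lambda^*,\nu^*)=\Big(\bigwedge_i\lambda_i(\sigma_{\vec A_i}),\ \bigvee_j\nu_j(\tau_{\vec B_j})\Big)\in\Gamma.$$

Take $p_x=\{x\}$. Then $\sigma_A(\vec p)=A$ and $\tau_B(r[\vec p])\subseteq B$. So $a\in\lambda^*(\vec p)$ and $c\notin\nu^*(r[\vec p])$, which shows $(a,c)\notin L_\Gamma r$. The last assertion of (a) follows from Theorem 2.

(b) Take $F=H=\mathcal P$, let $G$ be the finite powerset functor, and let $\Lambda=\Theta=\{(\Diamond,\Diamond)\}$. Each element $y$ of the finite middle set gives a rectangle $t_1^\circ[y]\times t_2[y]\subseteq r$. Conversely, any finite family of rectangles in $r$ can serve as the middle set. So $S\mathrel{Kr}U$ iff there are finitely many rectangles $A_i\times B_i\subseteq r$ such that the $A_i$ cover $S$ and each $B_i$ meets $U$. Thus $K$ is the connector $J$ above, which is not Kantorovich by the claim in the proof of Theorem 8.

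For the second assertion, let $F$ and $H$ be constant at $1$, and let $G$ be constant at $\mathbb N$. Let $\Lambda$ consist of the nullary pairs $(\top,[n,\infty))$ for $n\in\mathbb N$, and let $\Theta=\emptyset$. Then $L_\Lambda$ is empty, and hence so is $K$. Each pair in $\Gamma$ arises from a finite $\Lambda_0\subseteq\Lambda$, so it is sound for $L_\Theta\cdot L_{\Lambda_0}$, which is the total connector. Hence $L_\Gamma$ is total. ∎
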